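\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ut}{\mathsf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short construction of polaron Hamiltonians with subcritical
ultraviolet singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lampart's theorem on the renormalisation of polaron
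models with arbitrary subcritical interactions. The auxiliary operator that
determines the domain of the Hamiltonian is obtained as a continued fraction.
It is controlled by one induction on three norm inequalities and by the Schwarz
lemma, without normal ordering or estimates on integral kernels. The argument
also solves exactly an operator equation that the original proof solves
approximately, and it improves strong resolvent convergence of the cutoff
Hamiltonians to norm resolvent convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns a single particle coupled linearly to a field of bosons.
At total momentum $P\in\R^d$, such a system is formally described by
\begin{equation*}
 H=\Omega(\ud\Gamma(k)-P)+\ud\Gamma(\omega)+a(v)+a^*(v)
\end{equation*}
on the symmetric Fock space $\cF$ over $L^2(\R^d)$. Here $\Omega$ is the kinetic
energy of the particle and $\omega$ that of a boson. If the form factor $v$
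decays too slowly to be square integrable, this expression is not an operator on
$\cF$. Following Nelson~\cite{Nelson}, one then cuts off $v$, subtracts a
divergent constant and tries to remove the cutoff.

Lampart~\cite{La23} showed that this succeeds for every subcritical interaction
when $\Omega$ and $\omega$ grow at the same rate, and he described the domain of
the limit by interior-boundary conditions. His proof expands an auxiliary
operator $T$ in powers of $v$ and puts each term in normal order. Pointwise
bounds on the resulting integral kernels and their derivatives are then carried
through all possible contractions. The number of variables in these kernels
grows without bound as the interaction approaches the critical one.

Our aim is to prove the same theorem without this calculus. We construct $T$ as
a whole, by an argument that does not change with the number of divergent
orders. No result of~\cite{La23} is assumed. We use only the Kato--Rellich
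theorem and elementary facts on holomorphic functions.

\subsection{Ultraviolet scaling}

Suppose that $\Omega$ and $\omega$ grow like $|k|^\gamma$ and that $v$ behaves
like $|k|^{-\alpha}$, and put $\delta=d-2\alpha-\gamma$. Bosons with energy of
order $\mu$ contribute about $\mu^{\delta/\gamma}$ to the self-energy
$\int v^2/\omega$. Measured in units of $\mu$, the squared coupling at this scale
is thus $\mu^{-(1-\delta/\gamma)}$. The interaction is called subcritical if this
vanishes as $\mu\to\infty$, that is, if $\delta<\gamma$. At order $2n$ in $v$ one
expects the scale $\mu$ to contribute $\mu^{1-n(1-\delta/\gamma)}$ to the energy.
This is summable over dyadic scales when $n$ exceeds
\begin{equation*}
 n_*:=\big\lfloor(1-\delta/\gamma)^{-1}\big\rfloor .
\end{equation*}
Our proof stays close to this heuristic. We show that the self-energy normalised
at scale $\mu$ is holomorphic in the coupling constant, on a disc whose radius
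grows like a power of $\mu$. Cauchy's inequality then does the power counting.

\subsection{Main result}

We work under the hypotheses of~\cite{La23}.

\begin{assumption}\label{ass:main}
Let $\gamma\in\{1,2\}$ and $\alpha<d/2$ be such that
$\delta:=d-2\alpha-\gamma<\gamma$. The real functions $v$, $\omega$ and
$\Omega\in C^\gamma(\R^d)$ are radial, and for some $c,C,c_1>0$ and $c_2\geq0$
\begin{align*}
 |v(k)|&\leq C|k|^{-\alpha}, &
 \omega(k)&\geq c\,(c_1+k^2)^{\gamma/2},\\
 \Omega(p)&\geq c\,(c_2+p^2)^{\gamma/2}, &
 |\partial^\nu\Omega(p)|&\leq C(c_2+p^2)^{(\gamma-|\nu|)/2},
 \quad|\nu|\in\{1,\gamma\}.
\end{align*}
\end{assumption}

For $E_0>0$ and $0\leq\Lambda<\infty$ let $v_\Lambda(k):=v(k)1(|k|\leq\Lambda)$ and
\begin{align*}
 H_0&:=\Omega(\ud\Gamma(k)-P)+\ud\Gamma(\omega)+E_0,\\
 H_\Lambda&:=\Omega(\ud\Gamma(k)-P)+\ud\Gamma(\omega)+a(v_\Lambda)+a^*(v_\Lambda).
\end{align*}
The symbol $H_0$ always refers to the first line. The counterterms are those
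of~\cite[Sect.~2]{La23}. Define operators $T_{\Lambda,n}$ and $P$-independent
numbers $E_{\Lambda,n}$, $n\geq1$, by the recursion
\begin{equation}\label{eq:pert}
\begin{gathered}
 T_{\Lambda,n}+E_{\Lambda,n}
 =\sum_{\nu=0}^{n-1}(-1)^{\nu+1}\!\!\!
 \sum_{\substack{j_1,\dots,j_\nu\geq1\\ j_1+\dots+j_\nu=n-1}}\!\!\!
 a(v_\Lambda)H_0^{-1}\Big(\prod_{i=1}^\nu T_{\Lambda,j_i}H_0^{-1}\Big)a^*(v_\Lambda),\\
 \langle\varnothing,T_{\Lambda,n}\varnothing\rangle\big|_{P=0}=0,
\end{gathered}
\end{equation}
where $\varnothing$ is the vacuum and the term $\nu=0$ occurs only for $n=1$. Then
\begin{equation*}
 E_\Lambda:=\sum_{n=1}^{n_*}E_{\Lambda,n}.
\end{equation*}
The operator $a(v)H_0^{-1}$ is bounded by Lemma~\ref{lem:a}. So if $H_0+T$ is
self-adjoint and invertible on $D(H_0)$, we obtain a bounded operator
\begin{equation*}
 G_T:=-\big(a(v)(H_0+T)^{-1}\big)^*=-(H_0+T)^{-1}a^*(v).
\end{equation*}

\begin{thm}\label{thm:H}
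Let Assumption~\ref{ass:main} hold and let $E_0$ be sufficiently large. There is
a real number $R$ and, for every $P\in\R^d$, a symmetric operator $T$ on $D(H_0)$
that preserves the boson number, satisfies $\|TH_0^{-1}\|\leq\frac12$, and has
the following properties.
\begin{enumerate}[1)]
 \item On $D(H):=\{\Psi\in\cF:(1-G_T)\Psi\in D(H_0)\}$, the formula
 \begin{equation*}
  H:=(1-G_T)^*(H_0+T)(1-G_T)+R-E_0
 \end{equation*}
 defines a self-adjoint operator that is bounded from below.
 \item Each $H_\Lambda$ is self-adjoint on $D(H_0)$. As $\Lambda\to\infty$, we
 have $H_\Lambda-E_\Lambda\to H$ in the norm resolvent sense, uniformly in $P$.
 \item As an identity in the dual of $D(H_0)$, every $\Psi\in D(H)$ satisfies
 \begin{equation*}
  H\Psi=\Omega(\ud\Gamma(k)-P)\Psi+\ud\Gamma(\omega)\Psi+a^*(v)\Psi
  +a(v)(1-G_T)\Psi+(T+R)\Psi .
 \end{equation*}
\end{enumerate}
\end{thm}

The proof closes Section~\ref{sect:H}. The statement contains
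\cite[Thm.~1.2]{La23}, where $R$ is a bounded operator and the convergence is in
the strong resolvent sense. By 2), the Hamiltonian is the same as there. The
operator $T$ is different: we sum all orders of~\eqref{eq:pert},
while~\cite{La23} keeps the first $n_*$. We do not reproduce the description of
these orders by integral kernels, which is not part of the theorem.

Models needing a single counterterm have a long history, see
e.g.~\cite{Nelson,Eckmann,GrWu,LaSch}. Cases with two counterterms were treated
in~\cite{La19,La20}; see~\cite{HiLa} for an account with norm resolvent
convergence. Alvarez and M\o ller~\cite{AlMo} handle arbitrarily many
counterterms in a fermion--boson model with a spatial cutoff, by reordering the
Neumann series and estimating Wick monomials. They conjecture that their method
would give norm resolvent convergence for the models of~\cite{La23}.
Theorem~\ref{thm:H} gives this convergence by a different method.

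Several ingredients of our proof come from earlier work. The factorisation in 1),
equation~\eqref{eq:fix} below and the way the theorem is deduced from it are
taken from~\cite{La23}, which builds on~\cite{LaSch,La19,La20}. Truncated
continued fractions of the kind~\eqref{eq:alg} were used by Landim, Quastel,
Salmhofer and Yau~\cite{LQSY} for the exclusion process. Pull-through formulas
are standard, as is the use of analyticity in renormalisation group estimates,
see e.g.~\cite{Fr73,BFS}. The idea of recovering a divergent self-energy from its
better behaved derivatives, here replaced by differences, goes back to
Ward~\cite{Ward}. What is new, to our knowledge, is the closed set of
inequalities in Theorem~\ref{thm:S}, together with Lemma~\ref{lem:rec} and the
complex deformation of $\Omega$ that make it close.

\subsection{Notation}

We write $\cF^{(n)}$ for the $n$-boson sector and
$\langle X\rangle:=\langle\varnothing,X\varnothing\rangle$. For
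$\Psi\in\cF^{(n)}$ and almost every $r\in\R^d$ we set
$a_r\Psi:=\sqrt n\,\Psi(r,\cdot)\in\cF^{(n-1)}$, so that
$a(w)=\int\overline{w(r)}\,a_r\,\ud r$. The transpose of a bounded operator is
$X^\ut:=\mathcal CX^*\mathcal C$, where $\mathcal C$ is complex conjugation.
Transposition preserves norms, reverses products and fixes multiplication
operators.

We fix an exponent $\eps\in(0,1]$ once and for all. If $\delta\geq0$, we choose
$(n_*+1)^{-1}<\eps<1-\delta/\gamma$, so that $n\eps>1$ if and only if $n>n_*$. If
$\delta<0$, in which case $n_*=0$, we take $\eps=1$. We put
\begin{equation*}
 s:=1-\eps/2\in[\tfrac12,1),\qquad \|w\|_*:=\|\omega^{-s}w\|_{L^2}.
\end{equation*}
In both cases $\eps<1-\delta/\gamma$, which means $2\alpha+2s\gamma>d$. Hence
$\|v\|_*<\infty$ and $\|v_\Lambda-v\|_*\to0$.

\section{Construction of the Hamiltonian}\label{sect:H}

Here we reduce Theorem~\ref{thm:H} to two propositions, which are proved in
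Section~\ref{sect:T}.

Let $\Lambda<\infty$. Since $v_\Lambda\in L^2$ and $\inf\omega>0$, the operators
$a(v_\Lambda)$ and $a^*(v_\Lambda)$ are bounded relative to $H_0^{1/2}$. So
$H_\Lambda$ is self-adjoint on $D(H_0)$ by the Kato--Rellich theorem. The same is
true of $K_\Lambda:=H_0+T_\Lambda$ for any symmetric $T_\Lambda$ with
$\|T_\Lambda H_0^{-1}\|\leq\frac12$. Moreover, $K_\Lambda$ is strictly positive,
because a Neumann series inverts $K_\Lambda+\lambda$ for every $\lambda\geq0$.

Set $G_\Lambda:=-(a(v_\Lambda)K_\Lambda^{-1})^*$. This operator maps $D(H_0)$ to
itself, and on $D(H_0)$ we have $K_\Lambda G_\Lambda=-a^*(v_\Lambda)$ and
$G_\Lambda^*K_\Lambda=-a(v_\Lambda)$. Therefore, on $D(H_0)$,
\begin{equation}\label{eq:factor}
 (1-G_\Lambda)^*K_\Lambda(1-G_\Lambda)
 =H_\Lambda+E_0+T_\Lambda+a(v_\Lambda)K_\Lambda^{-1}a^*(v_\Lambda).
\end{equation}
The last two terms add up to a number $-e_\Lambda$ if
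\begin{equation}\label{eq:fix}
 T_\Lambda=-a(v_\Lambda)(H_0+T_\Lambda)^{-1}a^*(v_\Lambda)-e_\Lambda .
\end{equation}
In~\cite{La23} the solvability of this equation is left open, and an approximate
solution is used. We solve it exactly, so no operator-valued remainder has to be
estimated.

\begin{prop}\label{prop:T}
For $E_0$ sufficiently large and all $\Lambda<\infty$ there are real numbers
$e_\Lambda$, independent of $P$, and symmetric operators $T_\Lambda$ on $D(H_0)$
preserving the boson number, such that
\begin{enumerate}[a)]
 \item $\|T_\Lambda H_0^{-1}\|\leq\frac12$, and \eqref{eq:fix} holds on $D(H_0)$;
 \item $T_\Lambda H_0^{-1}$ converges in norm as $\Lambda\to\infty$, uniformly
 in $P$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:R}
For the numbers $e_\Lambda$ constructed in the proof of
Proposition~\ref{prop:T}, the limit
$R:=\lim_{\Lambda\to\infty}(e_\Lambda-E_\Lambda)$ exists in $\R$.
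\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Define $T$ on $D(H_0)$ by $TH_0^{-1}:=\lim T_\Lambda H_0^{-1}$. It is symmetric,
preserves the boson number and satisfies $\|TH_0^{-1}\|\leq\frac12$. We include
$\Lambda=\infty$ in the notation above by setting $v_\infty:=v$ and
$T_\infty:=T$, so that $G_\infty=G_T$. Then
\begin{equation*}
 K_\Lambda^{-1}=H_0^{-1}(1+T_\Lambda H_0^{-1})^{-1},\qquad
 G_\Lambda^*=-a(v_\Lambda)H_0^{-1}(1+T_\Lambda H_0^{-1})^{-1},
\end{equation*}
and Lemma~\ref{lem:a} gives $\|a(w)H_0^{-1}\|\leq\|w\|_*E_0^{-\eps/2}$. Thus
$\|G_\Lambda\|\leq\frac12$ for large $E_0$, and
$K_\Lambda^{-1}\to K_\infty^{-1}$ and $G_\Lambda\to G_T$ in norm, uniformly in
$P$.

1) For $\Lambda\leq\infty$ the operator
\begin{equation*}
 Y_\Lambda:=(1-G_\Lambda)^{-1}K_\Lambda^{-1}(1-G_\Lambda^*)^{-1}
\end{equation*}
is bounded, positive and injective, with range $(1-G_\Lambda)^{-1}D(H_0)$. Its
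inverse $(1-G_\Lambda)^*K_\Lambda(1-G_\Lambda)$ is therefore self-adjoint and
positive on this range. Now note that $H=Y_\infty^{-1}+R-E_0$.

2) For $\Lambda<\infty$, \eqref{eq:factor} and \eqref{eq:fix} show that
$Y_\Lambda^{-1}$ extends $H_\Lambda+E_0-e_\Lambda$. Both are self-adjoint, so
\begin{equation*}
 H_\Lambda-E_\Lambda=Y_\Lambda^{-1}+(e_\Lambda-E_\Lambda)-E_0 .
\end{equation*}
We have $Y_\Lambda\to Y_\infty$ in norm, uniformly in $P$. For $z\notin\R$,
\begin{equation*}
 (Y_\Lambda^{-1}-z)^{-1}-(Y_\infty^{-1}-z)^{-1}
 =(1-zY_\Lambda)^{-1}(Y_\Lambda-Y_\infty)(1-zY_\infty)^{-1},
\end{equation*}
where the outer factors have norm at most $|z|/|\operatorname{Im}z|$. Together
with Proposition~\ref{prop:R} this gives the convergence.

3) Let $\Psi\in D(H)$. Since $G_T^*K_\infty=-a(v)$ on $D(H_0)$,
\begin{equation*}
 H\Psi=K_\infty(1-G_T)\Psi+a(v)(1-G_T)\Psi+(R-E_0)\Psi .
\end{equation*}
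For the same reason, every $\Phi\in D(H_0)$ satisfies
\begin{equation*}
 \langle\Phi,K_\infty(1-G_T)\Psi\rangle
 =\langle(H_0+T)\Phi,\Psi\rangle+\langle a(v)\Phi,\Psi\rangle .
\end{equation*}
This says that $K_\infty(1-G_T)\Psi=(H_0+T)\Psi+a^*(v)\Psi$ in the dual of
$D(H_0)$, and 3) follows.
\end{proof}

\section{Construction of $T$}\label{sect:T}

We solve~\eqref{eq:fix} by iteration. The two terms on its right-hand side
diverge as $\Lambda\to\infty$, so we never estimate them separately. Instead we
commute the equation with $a_r$, or take its difference for two dispersion
relations. Either operation removes the constant and leaves an expression whose
outer factors are small operators of the type $G_\Lambda$. The iterate itself is
then recovered from its commutators and differences.

In this section operators are considered sector by sector, and $\|X\|$ is the
supremum of the norms of their restrictions to the $\cF^{(n)}$.

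\subsection{Complex dispersion relations and commutators}

By Assumption~\ref{ass:main} there is $L\geq1$ such that for all $p,q\in\R^d$
\begin{equation}\label{eq:Omega}
 |p|^\gamma\leq L\,\Omega(p),\qquad
 |\nabla\Omega(p+q)-\nabla\Omega(q)|\leq L|p|^{\gamma-1}.
\end{equation}
Since $\Omega$ is even, $\nabla\Omega$ is odd and $\nabla\Omega(0)=0$. A
translate $\Omega(p+\cdot)$ differs from $\Omega+p\cdot\nabla\Omega$ by a bounded
function. We will need the coefficient of $\nabla\Omega$ to be complex, which
leads to the following class. Put $M:=8L^2$ and $b:=(2L^2)^{-\gamma}\leq\frac12$.

\begin{definition}
For $\mu>0$, let $\cA_\mu$ be the set of continuous $F:\R^d\to\C$ with
$\Re F\geq\mu/2$ such that for every $p\in\R^d$ there is $\eta\in\C^d$ with
\begin{equation}\label{eq:adm}
 |\eta|^\gamma+\|F(p+\cdot)-\Omega-\eta\cdot\nabla\Omega\|_\infty\leq M\Re F(p).
\end{equation}
\end{definition}

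This set is invariant under translations, under $F\mapsto F(-\,\cdot)$, and under
the addition of positive constants. In particular, with $F$ it contains
\begin{equation*}
 F^r:=F(r+\cdot)+\omega(r),\qquad F^{k_1\dots k_i}:=(F^{k_1\dots k_{i-1}})^{k_i}.
\end{equation*}

\begin{lem}\label{lem:F}
Let $E\geq\mu$ and $\xi\in\C^d$ with $|\xi|^\gamma\leq bE$. Then
$|\xi\cdot\nabla\Omega|\leq\frac12(\Omega+E)$, and
\begin{equation*}
 F_{\xi,E}:=\Omega+\xi\cdot\nabla\Omega+E
\end{equation*}
belongs to $\cA_\mu$ and satisfies $\Re F_{\xi,E}\geq E/2$.
\end{lem}

\begin{proof}
By the choice of $b$,
\begin{equation*}
 L|\xi||p|^{\gamma-1}\leq L(bE)^{1/\gamma}(L\Omega(p))^{1-1/\gamma}
 \leq\tfrac12(\Omega(p)+E).
\end{equation*}
With~\eqref{eq:Omega} this gives the first claim, and hence
$\Re F_{\xi,E}\geq\frac12(\Omega+E)$. Take $\eta=\xi+p$. By~\eqref{eq:Omega} and
Taylor's formula, the left-hand side of~\eqref{eq:adm} is at most
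\begin{equation*}
 2|\xi|^\gamma+2|p|^\gamma+L|p|^\gamma+L|\xi||p|^{\gamma-1}+E
 \leq4L^2(\Omega(p)+E)\leq M\Re F_{\xi,E}(p).\qedhere
\end{equation*}
\end{proof}

To $F\in\cA_\mu$ we associate the multiplication operator
\begin{equation*}
 h_F:=F(\ud\Gamma(k))+\ud\Gamma(\omega).
\end{equation*}
On $\cF^{(n)}$ it multiplies by $F^{k_1\dots k_n}(0)$, and it satisfies the
pull-through formula $a_rh_F=h_{F^r}a_r$. If $\Re F\geq E/2$, then
$|h_F|\geq\ud\Gamma(\omega)+E/2$, so
\begin{equation}\label{eq:h}
 \|h_F^{-1}\|\leq2/E,\qquad
 \|\ud\Gamma(\omega)^sh_F^{-1}\|\leq(E/2)^{-\eps/2}\leq\tfrac32E^{-\eps/2}.
\end{equation}
For a family of operators $S[F]$, $F\in\cA_\mu$, we measure the failure of the
pull-through formula by
\begin{equation*}
 \ad_rS[F]:=a_rS[F]-S[F^r]a_r .
\end{equation*}
The next lemma bounds $S$ in terms of this commutator and the vacuum expectation
values. It takes the place of normal ordering.

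\begin{lem}\label{lem:rec}
Let $S[F]$, $F\in\cA_\mu$, preserve the boson number and be bounded on each
sector, with $S[F^{k_1\dots k_i}]$ strongly measurable in $(k_1,\dots,k_i)$.
Let $\tau\geq0$ and $w\in L^2(\R^d)$. Suppose that for all $F\in\cA_\mu$,
$n\geq1$ and $\Psi\in\cF^{(n)}$
\begin{equation*}
 |\langle S[F]\rangle|\leq\tau|F(0)|,\qquad
 \|\ad_rS[F]\Psi\|\leq|w(r)|\,\|\Psi\|\quad\text{for a.e. }r .
\end{equation*}
Then $\|h_F^{-1}S[F]\|\leq\tau+3\|w\|_*\mu^{-\eps/2}$ for all $F\in\cA_\mu$.
\end{lem}

\begin{proof}
On $\cF^{(0)}$ this is the first hypothesis. For $\Psi\in\cF^{(n)}$, $n\geq1$, we
turn the bosons into spectators one at a time. For $0\leq i\leq n$ define a
function $\Psi_i$ on $\R^{dn}$ by
\begin{equation*}
 \Psi_i(k_1,\dots,k_i,\cdot):=S[F^{k_1\dots k_i}]\,\Psi(k_1,\dots,k_i,\cdot),
\end{equation*}
where the operator acts on $\cF^{(n-i)}$. Then $\Psi_0=S[F]\Psi$, while
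$\Psi_n=\langle S[F^{k_1\dots k_n}]\rangle\Psi$ satisfies
$|\Psi_n|\leq\tau|h_F\Psi|$ pointwise. By the definition of $a_r$ on
$\cF^{(n-i+1)}$,
\begin{equation*}
 (\Psi_{i-1}-\Psi_i)(k_1,\dots,k_i,\cdot)
 =\frac{\ad_{k_i}S[F^{k_1\dots k_{i-1}}]\,\Psi(k_1,\dots,k_{i-1},\cdot)}
 {\sqrt{n-i+1}} .
\end{equation*}
The second hypothesis and Fubini's theorem give
\begin{equation*}
 \|\omega(k_i)^{-s}(\Psi_{i-1}-\Psi_i)\|_{L^2(\R^{dn})}
 \leq\frac{\|w\|_*\|\Psi\|}{\sqrt{n-i+1}} .
\end{equation*}
For $\Phi\in\cF^{(n)}\cap D(h_F)$, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:a} now yield
\begin{equation*}
 |\langle\Phi,S[F]\Psi\rangle|\leq\tau\|h_F^*\Phi\|\|\Psi\|
 +\|w\|_*\|\ud\Gamma(\omega)^s\Phi\|\|\Psi\|
 \sum_{i=1}^n\frac1{\sqrt{n(n-i+1)}} .
\end{equation*}
The sum is at most $2$, and
$\|\ud\Gamma(\omega)^s\Phi\|\leq\frac32\mu^{-\eps/2}\|h_F^*\Phi\|$
by~\eqref{eq:h}.
\end{proof}

\subsection{The algorithm for $T$}

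Fix $\mu>0$ and an even, complex-valued function $w\in L^2(\R^d)$. Put
\begin{equation*}
 A:=a(\bar w),\qquad A^\ut=a^*(w),\qquad\kappa:=\|w\|_*\mu^{-\eps/2}.
\end{equation*}
Both $A$ and $A^\ut$ are linear in $w$ and bounded on each sector. Starting from
$S_0[F]:=0$, we define for $F\in\cA_\mu$
\begin{equation}\label{eq:alg}
\begin{aligned}
 K_j[F]&:=h_F+S_j[F], & G_j[F]&:=-K_j[F]^{-1}A^\ut,\\
 \sigma_{j+1}&:=\langle AG_j[\Omega+\mu]\rangle,\qquad &
 S_{j+1}[F]&:=AG_j[F]-\sigma_{j+1}.
\end{aligned}
\end{equation}
The constant $\sigma_{j+1}$ does not depend on $F$, and it ensures that
$\langle S_{j+1}[\Omega+\mu]\rangle=0$. A step of the iteration can be carried
out whenever $\|h_F^{-1}S_j[F]\|\leq\frac12$ for all $F$, since then
\begin{equation}\label{eq:Neumann}
 K_j[F]^{-1}=\sum_{\nu\geq0}\big(-h_F^{-1}S_j[F]\big)^\nu h_F^{-1}.
\end{equation}
As long as this is so, \eqref{eq:alg} and \eqref{eq:Neumann} pass the following
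properties from $S_j$ to $S_{j+1}$.
\begin{itemize}
 \item $S_j[F]$ preserves the boson number, is bounded on each sector and equals
 its transpose. It commutes with $\mathcal C$ if $F$ and $w$ are real.
 \item On each sector, $S_j[F]$ inherits from $h_F^{-1}$ strongly measurable or
 holomorphic dependence on parameters. Thus $S_j[F^{k_1\dots k_i}]$ is strongly
 measurable in $(k_1,\dots,k_i)$. By the first claim of Lemma~\ref{lem:F},
 $S_j[F_{\xi,E}]$ is holomorphic in $\xi$ for $|\xi|^\gamma<bE$.
 \item The reflection of all momenta conjugates $S_j[F]$ into
 $S_j[F(-\,\cdot)]$, because $w$ and $\omega$ are even. Thus
 $\langle S_j[F_{\xi,E}]\rangle$ is even in $\xi$.
\end{itemize}

\begin{thm}\label{thm:S}
There is $\kappa_0\in(0,\frac16]$, depending only on $L$, $\gamma$ and $\eps$,
such that for $\kappa<\kappa_0$ the iteration is defined for all $j$, and for all
$F,F'\in\cA_\mu$
\begin{enumerate}[a)]
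 \item $\|h_F^{-1}S_j[F]\|=\|S_j[F]h_F^{-1}\|\leq\frac12$;
 \item $\|S_j[F]-S_j[F']\|\leq\|F-F'\|_\infty$;
 \item $\|\ad_rS_j[F]\Psi\|\leq|w(r)|\,\|\Psi\|$ for every $\Psi\in\cF^{(n)}$,
 $n\geq1$, and a.e.\ $r$.
\end{enumerate}
Moreover, $\|G_j[F]\|\leq\frac12$.
\end{thm}

\begin{proof}
The two norms in a) agree by transposition, and a)--c) are trivial for $j=0$.
Assume them for some $j$. If $\Re F\geq E/2$ with $E\geq\mu$, then
\eqref{eq:Neumann}, Lemma~\ref{lem:a} and \eqref{eq:h} give
\begin{equation}\label{eq:G}
 \|G_j[F]\|\leq2\|h_F^{-1}A^\ut\|=2\|Ah_F^{-1}\|
 \leq3\kappa(\mu/E)^{\eps/2}\leq\tfrac12 .
\end{equation}
With $E=\mu$ this applies to every $F\in\cA_\mu$. Note also that
$G_j[F]^\ut=-AK_j[F]^{-1}$.

\medskip\noindent\textbf{Induction step for b).}
Let $F-F'$ be bounded. Then $h_F$ and $h_{F'}$ have the same domain, and the
resolvent identity gives
\begin{equation}\label{eq:diff}
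 S_{j+1}[F]-S_{j+1}[F']=G_j[F]^\ut\big(K_j[F]-K_j[F']\big)G_j[F'].
\end{equation}
The middle factor has norm at most $2\|F-F'\|_\infty$. So if
$\Re F,\Re F'\geq E/2$ with $E\geq\mu$,
\begin{equation}\label{eq:Lip}
 \|S_{j+1}[F]-S_{j+1}[F']\|\leq18\kappa^2(\mu/E)^\eps\|F-F'\|_\infty .
\end{equation}
Taking $E=\mu$ gives b).

\medskip\noindent\textbf{Induction step for c).}
Let $\Phi:=G_j[F]\Psi$, so that $K_j[F]\Phi=-A^\ut\Psi$. Apply $a_r$ to this
equation. By the pull-through formula and the canonical commutation relations,
for a.e.\ $r$,
\begin{equation*}
 K_j[F^r]a_r\Phi+\ad_rS_j[F]\Phi=-A^\ut a_r\Psi-w(r)\Psi .
\end{equation*}
Now apply $AK_j[F^r]^{-1}=-G_j[F^r]^\ut$ and use $Aa_r=a_rA$. The result is
\begin{equation*}
 \ad_rS_{j+1}[F]\Psi=G_j[F^r]^\ut\big(w(r)\Psi+\ad_rS_j[F]\Phi\big).
\end{equation*}
By~\eqref{eq:G} and c), its norm is at most $\frac12(1+\frac12)|w(r)|\|\Psi\|$.

\medskip\noindent\textbf{Induction step for a).}
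Put $t[F]:=\langle S_{j+1}[F]\rangle$. We claim that
\begin{equation}\label{eq:vac}
 |t[F]|\leq C_1\kappa^2|F(0)|\qquad\text{for all }F\in\cA_\mu,
\end{equation}
with $C_1$ depending only on $L$, $\gamma$ and $\eps$. Given this,
Lemma~\ref{lem:rec} yields a) once $\kappa_0$ is chosen with
$C_1\kappa_0^2+3\kappa_0\leq\frac12$.

Bounded changes of $F$ are controlled by~\eqref{eq:Lip}, so the main task is to
control the term $\xi\cdot\nabla\Omega$. For $E\geq\mu$ consider
\begin{equation*}
 f_E(\xi):=t[F_{\xi,E}]-t[F_{\xi,2E}],\qquad|\xi|^\gamma<bE .
\end{equation*}
This function is holomorphic and even, and $|f_E|\leq18\kappa^2(\mu/E)^\eps E$ by
Lemma~\ref{lem:F} and~\eqref{eq:Lip}. Since $f_E-f_E(0)$ vanishes to second order
at the origin, Lemma~\ref{lem:Schwarz}, applied on the complex line through
$\xi$, gives
\begin{equation}\label{eq:f}
 |f_E(\xi)-f_E(0)|
 \leq36\kappa^2\Big(\frac\mu E\Big)^\eps E
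 \Big(\frac{|\xi|^\gamma}{bE}\Big)^{2/\gamma}
 \leq36\kappa^2\Big(\frac\mu E\Big)^\eps\frac{|\xi|^\gamma}b .
\end{equation}
The last step uses $\gamma\leq2$. By~\eqref{eq:h} and~\eqref{eq:Neumann},
$|t[F_{\xi,E}]+\sigma_{j+1}|\leq4\|w\|_{L^2}^2/E$. Hence
$t[F_{\xi,E}]-t[F_{0,E}]\to0$ as $E\to\infty$ with $\xi$ fixed. We can therefore
telescope, and applying~\eqref{eq:f} at the energies $2^\ell E$ we find
\begin{equation}\label{eq:xi}
 |t[F_{\xi,E}]-t[F_{0,E}]|\leq\sum_{\ell\geq0}|f_{2^\ell E}(\xi)-f_{2^\ell E}(0)|
 \leq\frac{36\kappa^2E}{1-2^{-\eps}}
 \qquad(E\geq\mu,\ |\xi|^\gamma<bE).
\end{equation}

Now let $F\in\cA_\mu$. Let $\xi$ be a vector $\eta$ satisfying~\eqref{eq:adm} at
$p=0$, and set $E:=2Mb^{-1}\Re F(0)\geq\mu$. Then $|\xi|^\gamma<bE$ and
$\|F-F_{\xi,E}\|_\infty\leq2E$. Since $t[F_{0,\mu}]=0$, we obtain
from~\eqref{eq:Lip} and~\eqref{eq:xi}
\begin{equation*}
 |t[F]|\leq|t[F]-t[F_{\xi,E}]|+|t[F_{\xi,E}]-t[F_{0,E}]|+|t[F_{0,E}]-t[F_{0,\mu}]|
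 \leq\frac{90\kappa^2E}{1-2^{-\eps}} .
\end{equation*}
This is~\eqref{eq:vac}, and the induction is complete.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:T} and~\ref{prop:R}}

It remains to turn the uniform bounds into convergence, which we do by varying
$w$. Theorem~\ref{thm:S} applies on the ball
\begin{equation*}
 W_\mu:=\{w\in L^2(\R^d)\text{ even}:\|w\|_*<\kappa_0\mu^{\eps/2}\}.
\end{equation*}
We call a function on such a ball holomorphic if its restriction to every complex
affine line is. By~\eqref{eq:alg} and~\eqref{eq:Neumann}, the numbers $\sigma_j$
and the restrictions of $S_j[F]$ to the sectors are holomorphic and even in
$w\in W_\mu$. Lemma~\ref{lem:Schwarz} will be applied on each sector, with
constants that do not depend on the sector or on $F$.

\begin{proof}[Proof of Proposition~\ref{prop:T}]
\textit{a)} Let $w\in W_\mu$ and replace it by $gw$ with $g\in\C$,
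$|g|\kappa<\kappa_0$. Then $S_1-S_0=O(g^2)$ and $G_j=O(g)$. The resolvent
identity gives
\begin{equation*}
 AG_j[F]-AG_{j-1}[F]=G_j[F]^\ut\big(S_j[F]-S_{j-1}[F]\big)G_{j-1}[F],
\end{equation*}
and $\sigma_{j+1}-\sigma_j$ is the vacuum expectation of this for $F=\Omega+\mu$.
By induction, $S_{j+1}[F]-S_j[F]=O(g^{2j+2})$ on each sector.
Theorem~\ref{thm:S}a) and Lemma~\ref{lem:Schwarz} now give, at $g=1$,
\begin{equation*}
 \|(S_{j+1}[F]-S_j[F])h_F^{-1}\|\leq(\kappa/\kappa_0)^{2j+2}.
\end{equation*}
So $S_j[F]h_F^{-1}$ and $K_j[F]^{-1}$ converge in norm as $j\to\infty$.
By~\eqref{eq:alg}, $\sigma_j$ then converges to a number $\Sigma_\mu(w)$, and
$S_j[F]$ converges on each sector to an operator $S[F]$. The convergence is
locally uniform on complex lines, so these limits are holomorphic in
$w\in W_\mu$. They satisfy
\begin{equation}\label{eq:limit}
 S[F]=-A(h_F+S[F])^{-1}A^\ut-\Sigma_\mu(w),\qquad
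 \langle S[\Omega+\mu]\rangle=0,\qquad\|S[F]h_F^{-1}\|\leq\tfrac12 .
\end{equation}

Let $E_0$ be so large that $\|v\|_*<\varrho:=\frac14\kappa_0E_0^{\eps/2}$. Take
$\mu=E_0$, $w=v_\Lambda$ and $F=\Omega(\cdot-P)+E_0$. This $F$ is a translate of
$F_{0,\mu}$, so it lies in $\cA_\mu$, and $h_F=H_0$. Set
\begin{equation*}
 T_\Lambda:=S[F],\qquad e_\Lambda:=\Sigma_{E_0}(v_\Lambda).
\end{equation*}
As $F$ and $w$ are real, $e_\Lambda$ is real and $T_\Lambda$ commutes with
$\mathcal C$. Since $T_\Lambda$ equals its transpose, it is symmetric. Now a)
follows from~\eqref{eq:limit}.

\textit{b)} Let $f$ be holomorphic on $\frac12W_{E_0}$, the ball of radius
$2\varrho$, with values in a Banach space and $\|f\|\leq B$. For
$\|w\|_*<\varrho$ and $0<\|w'-w\|_*<\varrho$, apply Lemma~\ref{lem:Schwarz} to
$z\mapsto f(w+z(w'-w))-f(w)$ on the disc $|z|<\varrho/\|w'-w\|_*$. This gives
\begin{equation}\label{eq:cont}
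 \|f(w')-f(w)\|\leq2B\varrho^{-1}\|w'-w\|_* .
\end{equation}
For $f=S[F]h_F^{-1}$ and large $\Lambda,\Lambda'$ we obtain
$\|(T_{\Lambda'}-T_\Lambda)H_0^{-1}\|\leq\varrho^{-1}\|v_{\Lambda'}-v_\Lambda\|_*$,
which proves b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Let $w\in W_\mu$. We first compare the iterations at the scales $\mu$ and $2\mu$,
marking the second by a tilde. Let
$D_j:=S_j[\Omega+\mu]-\tilde S_j[\Omega+2\mu]$. As in~\eqref{eq:diff},
\begin{equation*}
 X_j:=AG_j[\Omega+\mu]-A\tilde G_j[\Omega+2\mu]
 =G_j[\Omega+\mu]^\ut(D_j-\mu)\tilde G_j[\Omega+2\mu],
\end{equation*}
so $\|X_j\|\leq\frac14(\|D_j\|+\mu)$. Since $D_0=0$ and
$D_{j+1}=X_j-\langle X_j\rangle$, induction gives $\|D_j\|\leq\mu$ and
$\|X_j\|\leq\mu/2$. As $\langle X_j\rangle=\sigma_{j+1}-\tilde\sigma_{j+1}$, we
conclude that
\begin{equation}\label{eq:scales}
 |\Sigma_\mu(w)-\Sigma_{2\mu}(w)|\leq\mu
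 \qquad\text{for all }\mu>0,\ w\in W_\mu .
\end{equation}

Next, expand $\Sigma_\mu(gw)=\sum_{n\geq1}g^{2n}\Sigma_{\mu,n}(w)$ for
$|g|\kappa<\kappa_0$, and expand $S[F]$ in the same way. Insert the Neumann
series into~\eqref{eq:limit} and compare powers of $g$. This gives the
recursion~\eqref{eq:pert}, with $A$, $A^\ut$, $h_F$ in place of $a(v_\Lambda)$,
$a^*(v_\Lambda)$, $H_0$. Hence $\Sigma_{\mu,n}$ is a polynomial in $w$, and
\begin{equation*}
 \Sigma_{E_0,n}(v_\Lambda)=E_{\Lambda,n},\qquad
 e_\Lambda-E_\Lambda=\sum_{n>n_*}\Sigma_{E_0,n}(v_\Lambda).
\end{equation*}

Replacing $\mu$ by $2^\ell\mu$ multiplies $\kappa^2$ by $2^{-\ell\eps}$. Cauchy's
inequality and~\eqref{eq:scales} therefore give
\begin{equation*}
 |\Sigma_{2^\ell\mu,n}(w)-\Sigma_{2^{\ell+1}\mu,n}(w)|
 \leq\mu\,2^{\ell(1-n\eps)}(\kappa/\kappa_0)^{2n}.
\end{equation*}
By~\eqref{eq:limit} we also have
$|\Sigma_{2^\ell\mu}(gw)|\leq2\|w\|_{L^2}^2/(2^\ell\mu)$ for $|g|\leq1$, so
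$\Sigma_{2^\ell\mu,n}(w)\to0$ as $\ell\to\infty$. Summing over $\ell\geq0$ we find
\begin{equation*}
 |\Sigma_{\mu,n}(w)|\leq\frac{\mu\,(\kappa/\kappa_0)^{2n}}{1-2^{1-n\eps}}
 \qquad\text{if }n\eps>1 .
\end{equation*}
Thus $f:=\sum_{n>1/\eps}\Sigma_{E_0,n}$ is bounded and holomorphic on
$\frac12W_{E_0}$, and $f(v_\Lambda)$ converges by~\eqref{eq:cont}.

If $\delta\geq0$, then $e_\Lambda-E_\Lambda=f(v_\Lambda)$ by the choice of
$\eps$. If $\delta<0$, then $e_\Lambda-E_\Lambda=f(v_\Lambda)+E_{\Lambda,1}$, and
$E_{\Lambda,1}=-\int v_\Lambda^2/(\Omega+\omega+E_0)$ converges because
$\int v^2/\omega=\|v\|_*^2<\infty$. The limit is real since $e_\Lambda$ and
$E_\Lambda$ are.
\end{proof}

\appendix

\section{Standard bounds}

For completeness we prove the two familiar estimates used above. For the first,
compare~\cite[Lem.~B.1]{La23}.

\begin{lem}\label{lem:a}
Let $\Phi\in\cF^{(n)}\cap D(\ud\Gamma(\omega)^s)$, $1\leq i\leq n$ and
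$\|w\|_*<\infty$. Then
\begin{equation*}
 \|\omega(k_i)^s\Phi\|_{L^2(\R^{dn})}\leq n^{-1/2}\|\ud\Gamma(\omega)^s\Phi\|,
 \qquad\|a(w)\Phi\|\leq\|w\|_*\|\ud\Gamma(\omega)^s\Phi\| .
\end{equation*}
\end{lem}

\begin{proof}
Since $2s\geq1$, we have $\sum_i\omega(k_i)^{2s}\leq(\sum_i\omega(k_i))^{2s}$. By
the symmetry of $\Phi$, all $n$ terms on the left have the same expectation in
$\Phi$, which gives the first bound. The second follows from it, because
$\|a(w)\Phi\|\leq\sqrt n\,\|w\|_*\|\omega(k_1)^s\Phi\|$ by the Cauchy--Schwarz
inequality in $k_1$.
\end{proof}

\begin{lem}[Schwarz]\label{lem:Schwarz}
Let $f$ be holomorphic on the disc $|z|<\rho$, with values in a Banach space. If
$\|f\|\leq B$ and $f(z)=O(z^m)$ at the origin, then
$\|f(z)\|\leq B(|z|/\rho)^m$.
\end{lem}

\begin{proof}
For a linear functional $\lambda$ of norm one, apply the maximum principle to
$z^{-m}\lambda(f(z))$ on $|z|\leq\rho'$, and let $\rho'\uparrow\rho$.
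\end{proof}

\begin{thebibliography}{99}

\bibitem{AlMo} B.~Alvarez and J.~S. M\o ller.
Ultraviolet renormalisation of a quantum field toy model II.
arXiv:2312.10496.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich and I.~M. Sigal.
Renormalization group analysis of spectral problems in quantum field theory.
\emph{Adv. Math.} 137 (1998), 205--298.

\bibitem{Eckmann} J.-P. Eckmann.
A model with persistent vacuum.
\emph{Commun. Math. Phys.} 18 (1970), 247--264.

\bibitem{Fr73} J.~Fr\"ohlich.
On the infrared problem in a model of scalar electrons and massless, scalar
bosons. \emph{Ann. Inst. H. Poincar\'e A} 19 (1973), 1--103.

\bibitem{GrWu} M.~Griesemer and A.~W\"unsch.
On the domain of the Nelson Hamiltonian.
\emph{J. Math. Phys.} 59 (2018), 042111.

\bibitem{HiLa} B.~Hinrichs and J.~Lampart.
A lower bound on the critical momentum of an impurity in a Bose--Einstein
condensate. \emph{C. R. Math.} 362 (2024), 1399--1411.

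\bibitem{La19} J.~Lampart.
A nonrelativistic quantum field theory with point interactions in three
dimensions. \emph{Ann. Henri Poincar\'e} 20 (2019), 3509--3541.

\bibitem{La20} J.~Lampart.
The renormalised Bogoliubov--Fr\"ohlich Hamiltonian.
\emph{J. Math. Phys.} 61 (2020), 101902.

\bibitem{La23} J.~Lampart.
Hamiltonians for polaron models with subcritical ultraviolet singularities.
\emph{Ann. Henri Poincar\'e} 24 (2023). Numbering refers to arXiv:2203.07253.

\bibitem{LaSch} J.~Lampart and J.~Schmidt.
On Nelson-type Hamiltonians and abstract boundary conditions.
\emph{Commun. Math. Phys.} 367 (2019), 629--663.

\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T. Yau.
Superdiffusivity of asymmetric exclusion process in dimensions one and two.
\emph{Commun. Math. Phys.} 244 (2004), 455--481.

\bibitem{Nelson} E.~Nelson.
Interaction of nonrelativistic particles with a quantized scalar field.
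\emph{J. Math. Phys.} 5 (1964), 1190--1197.

\bibitem{Ward} J.~C. Ward.
On the renormalization of quantum electrodynamics.
\emph{Proc. Phys. Soc. A} 64 (1951), 54--56.

\end{thebibliography}

\end{document}
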